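\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}

\def\ve{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\om{\omega}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\sa{\mathsf{a}}
\def\sd{\mathsf{d}}

\begin{document}

\begin{frontmatter}
\title{Typical semi-conjugacy classes of interval exchange maps are not manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marmi, Moussa and Yoccoz asked whether the generalized interval exchange maps on $d$ intervals that are semi-conjugate to a given standard one form a topological submanifold of codimension $d-1$, as happens on the circle. We show that the answer is negative for every irreducible permutation with $d\geq3$ and almost every choice of lengths. The class fails to be locally connected at maps with analytic branches, arbitrarily close to the standard map. The proof uses the relation between the nonlinearity of a renormalized branch and the Lebesgue measure of its tower.
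\end{abstract}
\end{frontmatter}

\section{Introduction and results}

The circle diffeomorphisms with a given irrational rotation number form a topological hypersurface, which a strictly increasing family crosses at most once. For Diophantine rotation numbers the hypersurface is smooth, and it is a single smooth conjugacy class (Herman \cite{herman}).

Generalized interval exchange maps (g.i.e.m.) play the role of circle maps on surfaces of higher genus. Their rotation number is a path in a Rauzy diagram. For a standard i.e.m. $T$ on $d$ intervals without connections, the maps with the rotation number of $T$ are those semi-conjugate to $T$. In \cite[\S1.2, Problem 4]{mmy}, Marmi, Moussa and Yoccoz ask for a description of this set, and specifically:
\begin{quote}
{\it Is it a topological submanifold of codimension $d-1$? If so, is there a field of transversal subspaces of dimension $d-1$?}
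\end{quote}
They note that the answer could depend on the Diophantine properties of $T$.

The known results are compatible with a positive answer. For almost every $T$, the local $C^r$ conjugacy classes with $r\geq2$ are submanifolds \cite{mmy}. Ghazouani \cite{gh} proved this for $r=1$ and hyperbolic periodic combinatorics. Goncharuk, Gorbovickis and Yampolsky \cite{ggy1,ggy2} constructed stable manifolds of renormalization for analytic maps of bounded type with small breaks or small boundary. Marchese and Palmisano \cite{mp} showed that natural $(d-1)$-parameter families realize every rotation number. For rigidity inside a topological class see \cite{cs2,bt,gu}. We know of no earlier answer to the question for typical $T$ with $d\geq3$. Here we prove that the answer is no, in every genus.

Our starting point is Theorem 2 of Cunha and Smania \cite{cs}, which continues the work of Khanin and Vul \cite{kv} on maps with a break. It says that, in genus one and for bounded combinatorics, the mean nonlinearity of a renormalized branch is asymptotic to the mean nonlinearity of the map times the Lebesgue measure of the tower of that branch. In \cite{cs} this makes the nonlinearity disappear when its mean is zero. When the mean is negative, the same relation is a feedback. A tower of large measure has a concave branch. If an orbit runs through that branch many times in a row, its derivative first grows and then decays, and this concentrates the measure in the same tower. We show that the measure can be trapped in this way, and that no deformation within the class, through uniformly concave maps, releases it.

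\subsection{Rauzy--Veech renormalization}

Let $I=[0,1)$ be partitioned into intervals $I_\al$, closed on the left and indexed by an alphabet $\A$ with $d$ letters. A g.i.e.m. is a bijection $f$ of $I$ whose restriction to each $I_\al$ extends to an increasing diffeomorphism of the closure. It is {\it standard} if these branches are translations. Its {\it datum} $\pi$ consists of two rows, listing the letters in the order of the $I_\al$ (top) and of the $f(I_\al)$ (bottom). We fix an irreducible $\pi$, of genus $g$. Let $\G^r$ be the space of maps with datum $\pi$ and $C^r$ branches, with the $C^r$ topology on the affinely reparametrized branches. The {\it nonlinearity} of $f$ is $n_f=D\log Df$.

The interior endpoints of the $I_\al$ and of the $f(I_\al)$ are the top and bottom {\it singularities}. A {\it connection} is an orbit segment from a bottom singularity to a top one. Two maps with the same datum are {\it $t$-equivalent} if the iterates of order $|i|\leq t$ of the left endpoints of their intervals are ordered in the same way. For a standard $T$ without connections, the semi-conjugacy class $\W(T)$ is the set of maps $f$ such that $h\circ f=T\circ h$ for a continuous non-decreasing surjection $h$ matching the partitions. Equivalently, $f$ is $t$-equivalent to $T$ for all $t$, or $f$ has the same Rauzy path as $T$; see \cite{yoc}.

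A Rauzy--Veech step \cite{rauzy,veech} compares the last intervals of the two rows. The longer one {\it wins}, and we take the first return map to the complement of the shorter one. The row of the winner is unchanged. In the other row, the last letter moves to the place just after the winner. We group consecutive steps with the same winner, as in Zorich \cite{zorich}.

At {\it level} $n$ we obtain a return map $f_n$ on an interval $I^n$, with intervals $I^n_\al$ and return times $q^n_\al$. Its rescaling is $R^n(f)$. The {\it floors} $f^i(I^n_\al)$, $0\leq i<q^n_\al$, form the {\it tower} of $\al$, and the towers partition $I$. For a function $F$ on $I$, the sum of $F$ along the orbit of $x\in I^n$ before its return is denoted $S_nF(x)$. On piecewise constant functions, the sums from level $m$ to level $n$ are given by a non-negative matrix $\Theta(m,n)\in SL(d,\mathbb Z)$.

\subsection{Main results}

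For $0<\kappa<1$ consider an open set and a $(2d-2)$-dimensional family:
$$
\U_\kappa=\{f\in\G^2:\ |\log Df|<1,\ -1<n_f<-\kappa/2\},\qquad
\F_\kappa=\{f:\ n_f\equiv-\kappa\}.
$$
The inequalities are required on the closure of each interval. On $\F_\kappa$ the relation of Cunha and Smania is an identity. On $\U_\kappa$ it holds up to a bounded factor, for any combinatorics.

In Section \ref{model} we find a datum $\pi^*$ in the Rauzy class of $\pi$, and we divide its letters into {\it short} and {\it long} ones. Two of the short letters are called $a$ and $b$. Suppose that $f_n$ has datum $\pi^*$, and let $\om_\al$ be the value of $\log Df_n$ at the left endpoint of $I^n_\al$. We say that $f$ is {\it trapped at level $n$} if the towers of the short letters have total Lebesgue measure greater than $1/2$, and $|\om_a+\om_b|<2$.

\begin{maintheorem}\label{t1}
Let $d\geq3$ and $0<\kappa<1$. There is a non-empty open set $V$ of standard i.e.m. with datum $\pi^*$ and the following property. If $T$ has no connection and $R^n(T)\in V$, then the maps trapped at level $n$ form an open and closed subset of $\W(T)\cap\U_\kappa$.
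\end{maintheorem}

\begin{maintheorem}\label{t2}
Let $d\geq3$. For almost every $T$ there is $C(T)$ such that the following holds for all small $\kappa$, with a suitable choice of $V$ in Theorem \ref{t1}. There is an infinite set $\mathcal N$ of levels with $R^n(T)\in V$, and for all $n<n'$ in $\mathcal N$ there is $f\in\W(T)\cap\F_\kappa$, with $|\log Df|\leq C(T)\kappa$, which is trapped at level $n$ but not at level $n'$.
\end{maintheorem}

Together these answer the question.

\begin{maintheorem}\label{t3}
Let $\pi$ be irreducible with $d\geq3$. For almost every standard i.e.m. $T$ with datum $\pi$, there are maps in $\W(T)$ with analytic branches, arbitrarily $C^\infty$ close to $T$, at which $\W(T)\cap\G^r$ is not locally connected for any $2\leq r\leq\infty$. In particular, no neighbourhood of $T$ in $\W(T)\cap\G^r$ is a topological manifold.
\end{maintheorem}

The second question, on transversal fields, therefore does not arise. Our examples have non-zero mean nonlinearity and unbounded combinatorics. We make no claim about bounded type, or about the part of $\W(T)$ with zero mean nonlinearity.

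The paper is organized as follows. Section \ref{model} describes a model in which orbits wind around two cylinders, one much longer than the other. In Section \ref{concave} we study concave maps with this combinatorics and prove Theorem \ref{t1}. Log-slopes of renormalizations can be unbounded in higher genus, so the estimates there assume nothing about the individual slopes. In Section \ref{exist} we construct trapped maps by a fixed point argument and prove Theorems \ref{t2} and \ref{t3}.

\section{A model with two cylinders}\label{model}

\subsection{Two combinatorial lemmas}

The first lemma is a variant of Lemma 20 of Kontsevich and Zorich \cite{kz}. The move used in its proof is a switch move in the sense of Fickenscher \cite{fick}.

\begin{lemma}\label{normal}
If $d\geq3$, the Rauzy class of $\pi$ contains a datum
$$
\pi^*=\begin{pmatrix}a&X&Z&b\\ b&Y&Z&a\end{pmatrix},
$$
where $(X,Y)$ is an irreducible pair of words, possibly of one letter, and the word $Z=z_1\dots z_k$ is possibly empty.
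\end{lemma}

\begin{proof}
By \cite{rauzy} the class contains a datum with rows $(a\dots b)$ and $(b\dots a)$. Suppose that the middle parts of these rows are $X_1X_2X_3$ and $Y_1Y_2Y_3$, where $X_1,Y_1$ end with a letter $y$ and $X_2,Y_2$ end with a letter $x$. Let $b$ win until $y$ is last, then $y$ until $x$ is last, then $x$ until $a$ is last, and then $a$ until $b$ is last. The middle parts become $X_2X_1X_3$ and $Y_2Y_1Y_3$.

Decompose the middle parts into irreducible blocks. We are done if all blocks after the first are single letters. Otherwise let $G$ be the last block with at least two letters, and let $Z$ be the word that follows it. Apply the move with $x$ the last top letter of $G$ and $y$ the last bottom letter of the first block. Then $X_3=Z$ and $Y_3=Y_3'Z$, where $Y_3'$ is a non-empty word in the letters of $G$.

If the first block is the single letter $y$, the move merges it with $G$, and we repeat with fewer blocks. If not, $X_2$ begins with a letter of $Y_1$. A non-empty common initial set of $X_2X_1$ and $Y_2Y_1Y_3'$ then contains $Y_2$, hence $x$, hence $X_2$, hence $Y_3'$. So it contains every letter, and the pair is irreducible.
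\end{proof}

The letters of $X$ are called {\it long}. The letters $a,b,z_1,\dots,z_k$ are called {\it short}.

A positive integer vector of lengths is {\it cyclic} if the corresponding standard i.e.m. permutes the unit intervals, called {\it cells}, in a single cycle. The next fact is also known \cite{kz}.

\begin{lemma}\label{cyclic}
For every irreducible datum, cyclic vectors are projectively dense.
\end{lemma}

\begin{proof}
Uniquely ergodic maps without connections are dense \cite{veech}. For such a map, let $\ell^n$ count the visits of one tower of level $n$ to the intervals $I_\al$. Give this tower width $1$ and let the other widths tend to $0$. In the limit we obtain the i.e.m. with lengths $\ell^n$, filled by one tower whose top is mapped onto its base. So $\ell^n$ is cyclic for large $n$. By unique ergodicity it converges projectively to the lengths of the map.
\end{proof}

\subsection{The model}\label{sub:model}

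Fix a cyclic vector $\ell$ for $(X,Y)$, with cells $0,\dots,L-1$ and cyclic permutation $P$. Let $W$ and $W'$ be the itineraries of length $L$ of the cells $0$ and $L-1$. Then $W$ begins with the first letter $x_1$ of $X$ and ends with the first letter $y_1$ of $Y$. Likewise $W'$ begins with the last letter $x_2$ of $X$ and ends with the last letter $y_2$ of $Y$.

Let $N$ be a large integer. Put
$$M=N^3,\qquad 1/\ve=(M+1)L+\eta,\qquad 0<\eta<1/(4L).$$
Let $T_*$ be the standard i.e.m. with datum $\pi^*$, lengths $\ell$ on the long letters, and
$$
\la_a=u\in(N\ve,(N+1)\ve),\qquad \la_b=u+\ve,\qquad \la_{z_i}\in(\ve,2\ve).
$$
We take $1,\ve,u$ and the $\la_{z_i}$ rationally independent. In this basis the coefficient of $\ve$ is $0$ at top singularities, is $1$ at bottom singularities, and never decreases along an orbit. Hence $T_*$ has no connection.

The long intervals fill $[u,u+L)$, where $T_*$ permutes the cells by $P$ and then adds $\ve$. On the intervals of $Z$ it adds $\ve$. On $I_a$ the itinerary is $ab$ and $T_*^2$ adds $\ve$. Define
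$$
A_i=[(i-1)\ve,i\ve),\qquad D_i=[u+(i-1)L\ve,\,u+iL\ve),
$$
and $J=[u+L,u+L+\ve)$. Put $\hat A_i=A_i\cup T_*A_i$ for $1\leq i\leq N$, and $\hat D_i=\bigcup_{j<L}T_*^jD_i$ for $1\leq i\leq M$. An {\it $A$-passage} is a segment of $2N$ steps starting in $A_1$. A {\it $D$-passage} is a segment of $ML$ steps starting in $D_1$.

\begin{lemma}\label{comb}
The model has the following properties.
\begin{itemize}
\item[(P1)] The intervals that make up the $\hat A_i$ and the $\hat D_i$ are disjoint. For $i\leq N$, the interval $A_i$ is mapped onto $A_{i+1}$ with itinerary $ab$. For $i\leq M$, the interval $D_i$ is mapped onto $D_{i+1}$ with itinerary $W$.
\item[(P2)] Every orbit is a succession of passages, separated by at most $2L+2d$ steps. Each $A$-passage is followed by a $D$-passage, and at most $2L$ $D$-passages are consecutive.
\item[(P3)] If $x$ lies in a long interval and in no $\hat D_i$, then either $T_*^Lx\in\hat D_1$, or $T_*^{-jL}x\in\hat D_M$ for $j=1$ or $2$. The itinerary between the two points, ends included, is a factor of $WWW\cdots$. The interval $T_*^{-L}J$ has itinerary $W'$. The points of $T_*^{-i}J$, $1\leq i\leq L$, lie in $\hat D_M$ or satisfy the second alternative.
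\item[(P4)] We have $A_N\subset T_*^{-4}[u,u+\ve)\cup T_*^{-2}[u,u+\ve)\subset I_a$ and $[u,u+\ve)\subset D_1$. The points of $J$ reach $A_1$, bijectively, after at most $2k$ steps in $Z$ and one step in $b$. The short intervals are covered by these orbit segments, by the $\hat A_i$, and by $I_a\cap A_{N+1}$ and its image.
\end{itemize}
\end{lemma}

\begin{proof}
(P1) and (P4) follow directly from the formulas.

In the long intervals, the offset of a point within its cell increases by $\ve$ at each step. Cut the orbit each time the offset passes $1$. A resulting run starts in a cell $j$ with offset $y\in[0,\ve)$, follows the cycle $P$, and visits $D_1$ after fewer than $L$ steps. It then makes a $D$-passage and at most $L+1$ further steps. This gives (P3).

If $y\geq\eta\ve$, the run has $(M+1)L$ steps. It is followed by a run starting in cell $j+1$ with offset $y-\eta\ve$, or by a visit to $J$ if $j=L-1$. If $y<\eta\ve$, the run has one more step, and the next offset is at least $(1-\eta)\ve$. So among $2L$ consecutive runs at most one is of the second kind, and there are $L$ consecutive runs of the first kind. One of these leads to $J$. This gives (P2).
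\end{proof}

The endpoints of $A_i$, $D_i$ and $J$ lie on singular orbits, and (P1)--(P4) concern only the order of finitely many points of these orbits. So there is $t_0$ such that every g.i.e.m. which is $t_0$-equivalent to $T_*$ has corresponding intervals with the same properties. We use the same names for them.

Let $V=V(\ell,N)$ be an open neighbourhood of the rescaling of $T_*$ among standard i.e.m. We take it so small that its elements are $t_0$-equivalent to $T_*$, have $\la_b>\la_a$, and have lengths within $N^{-2}$ of those of $T_*$ after a change of scale.

\section{Renormalization of concave maps}\label{concave}

In this section $\log Df$ is Lipschitz and non-increasing on each $I_\al$. We put $\nu=-n_f\,dx$ and assume that
\begin{equation}\label{norm}
|\log Df|\leq1,\qquad \nu(I)\leq1.
\end{equation}
If the points of $[x,x']$ have the same itinerary for $q$ steps, then
\begin{equation}\label{chain}
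\log Df^q(x)-\log Df^q(x')=\sum_{t<q}\nu(f^t[x,x']).
\end{equation}
The symbols $\lesssim$ and $\asymp$, and the constants $C$, depend only on $d$ and $L$.

\subsection{Comparing adjacent towers}

Fix a level $n$. For $x\in I^n_\al$ let $w(x)=\sum_{t<q^n_\al}Df^t(x)$, and let $\mu=w\,dx$. Thus $\mu(E)$ is the Lebesgue measure of the part of the towers above $E\subset I^n$, and $\mu(I^n)=1$. By \eqref{chain}, both $\log Df_n$ and $\log w$ vary by at most $1$ on $I^n_\al$. Let $w_\al$ be the value of $w$ at the left endpoint. For a word $U=\al_0\dots\al_{p-1}$ put
$$
\om(U)=\sum_{i<p}\om_{\al_i},\qquad w(U)=\sum_{i<p}e^{\om(\al_0\dots\al_{i-1})}w_{\al_i}.
$$
If a set $E$ has itinerary $U$ under $f_n$, and $p\lesssim1$, then
\begin{equation}\label{words}
|f_n^pE|\asymp e^{\om(U)}|E|,\qquad \sum_{i<p}\mu(f_n^iE)\asymp|E|\,w(U).
\end{equation}

We use the boundary operator $\partial$ of \cite[\S3.1]{mmy}. For a piecewise continuous $F$, the vector $\partial F$ has one component for each marked point of the suspension. This component is a signed sum of one-sided values of $F$ at endpoints of the intervals. By \cite[Proposition 3.2]{mmy}:
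\begin{itemize}
\item $\partial S_nF=\partial F$, after the natural identification of the marked points;
\item on the space $\mathbb R^\A$ of piecewise constant functions, the kernel $H$ of $\partial$ is the image of the intersection matrix $\Omega$, and has dimension $2g$.
\end{itemize}
For the datum $\pi^*$ with $k\geq1$, the components of $\partial p$, $p\in\mathbb R^\A$, include
\begin{equation}\label{bdry}
\pm(p_{z_i}-p_{z_{i+1}})\quad\text{and}\quad\pm(p_{z_k}-p_a-p_b).
\end{equation}

Let $x$ be a top singularity of $f_n$. Follow the one-sided orbit of $x$, on a chosen side, until it first returns to the interior of $I^n$, at a point $x'$. Let $U$ be its itinerary under $f_n$, which has one or two letters. Let $U^+$ be the word defined in the same way on the other side of $x$. Let $U^-$ be the itinerary of the orbit that arrives on the other side of $x'$, since its last visit to the interior of $I^n$.

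\begin{lemma}\label{shadow}
If $f$ has no connection of length at most $2\max_\al q^n_\al$, then
$$
w(U)\lesssim w(U^+)+e^{\om(U)-\om(U^-)}\,w(U^-).
$$
\end{lemma}

\begin{proof}
Let $\xi_0=x,\dots,\xi_q=x'$ be the one-sided $f$-orbit. Then $w(U)\asymp\sum_{t<q}Df^t(x)$, with one-sided derivatives. Call $t<q$ critical if $\xi_t$ is an endpoint of some $I_\al$. The image of such a point is a bottom singularity, or is an endpoint of $I$ whose image is a bottom singularity. The orbit of a bottom singularity has no critical time in our range, since that would give a connection. So there are at most two critical times, and they are consecutive.

Up to the first critical time, or up to $q-1$ if there is none, the two one-sided orbits of $x$ coincide and have equal derivatives. In particular neither has returned to the interior of $I^n$. So these terms have sum $\lesssim w(U^+)$.

After the last critical time, $\xi_t$ also lies on the backward orbit of the other side of $x'$, and $Df^t(x)=Df^q(x)/Df^{q-t}(\xi_t)$. These terms have sum $\lesssim e^{\om(U)}e^{-\om(U^-)}w(U^-)$. At most one term remains, and by \eqref{norm} it is comparable to the preceding one.
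\end{proof}

\subsection{Separation of the trapped maps}

We write $\mu(\mathrm{short})$ and $\mu(\mathrm{long})$ for the total measures of the two kinds of towers.

\begin{pro}\label{barrier}
For every $c>0$ there is $N_0=N_0(c,d,L)$ such that the following holds for $N\geq N_0$. Let $f$ satisfy \eqref{norm} and the hypothesis of Lemma \ref{shadow}. Suppose that $f_n$ is $t_0$-equivalent to $T_*$, and that $\nu\geq c\,dx$ on the long towers of level $n$. If
$$\mu(\mathrm{short})\geq1/2\quad\text{and}\quad|\om(ab)|\leq2,$$
then $\mu(\mathrm{short})\geq3/4$, and $\log Df_n^2$ takes both positive and negative values on $I^n_a$. In particular $|\om(ab)|\leq1$.
\end{pro}

\begin{proof}
Put $\Lambda=\om(W)=\om(W')$ and
$$
\sa_i=\mu(\hat A_i)\asymp|A_i|\,w(ab),\qquad \sd_i=\mu(\hat D_i)\asymp|D_i|\,w(W).
$$

{\it Step 1: the junctions between the cylinders.} We claim that
\begin{gather}
\sa_N\lesssim(1+e^{-\Lambda})\,\sd_1,\qquad \sa_1\lesssim(1+e^{3\Lambda})\,\sd_M,\label{junction}\\
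\mu(\mathrm{short})\lesssim\sum_i\sa_i,\qquad
\mu(\mathrm{long})\lesssim\sum_i\sd_i+e^{2|\Lambda|}(\sd_1+\sd_M).\label{total}
\end{gather}
The last inequality follows from (P3) and \eqref{words}.

Apply Lemma \ref{shadow} at the right endpoint of $I^n_a$, with $U=ab$, $U^+=x_1$ and $U^-=y_1$. Since $W$ begins with $x_1$ and ends with $y_1$, we get
$$
w(ab)\lesssim w_{x_1}+e^{-\om_{y_1}}w_{y_1}\lesssim(1+e^{-\Lambda})\,w(W).
$$
By (P4) and $|\om(ab)|\leq2$ we have $|A_N|\lesssim|D_1|$. This proves the first inequality in \eqref{junction}.

The vector $\partial\log Df_n=\partial\log Df$ is bounded. So \eqref{bdry} gives $|\om_{z_i}|\lesssim1$ for all $i$. Apply Lemma \ref{shadow} on both sides of the singularities that separate $z_1,\dots,z_k,b$. This gives $w_{z_i}\asymp w(ba)$. Then apply it on the right side of the singularity that follows $x_2$, where $U=z_1$, or $U=ba$ if $k=0$. In both cases
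$$
w(ba)\lesssim w_{x_2}+e^{-\om_{y_2}}w_{y_2}\lesssim(1+e^{-\Lambda})\,w(W').
$$
By (P4), $|A_1|\asymp e^{\om_b}|J|$. Also $e^{\om_b}w(ab)\asymp w(ba)$. Hence $\sa_1\asymp|J|\,w(ba)$, and the orbit segments from $J$ to $A_1$ have $\mu$-measure $\lesssim\sa_1$. With (P4) this proves the first inequality in \eqref{total}. Finally, (P3) gives
$$
e^{-\Lambda}|J|\,w(W')\asymp\sum_{i=1}^L\mu(f_n^{-i}J)\lesssim(1+e^{2\Lambda})\,\sd_M,
$$
and the second inequality in \eqref{junction} follows.

{\it Step 2: $\Lambda$ is bounded.} We have $\sa_{i+1}\asymp\sa_i$ and $\sum\sa_i\gtrsim1$. Therefore $\sa_1,\sa_N\geq e^{-CN}$. Also $\sd_{i+1}\asymp e^\Lambda\sd_i$.

If $\Lambda\geq0$, then \eqref{junction} gives $\sd_1\geq e^{-CN}$, so that
$$1\geq\sd_M\geq e^{(\Lambda-C)(M-1)-CN}.$$
Thus $\Lambda\lesssim1$. If $\Lambda\leq0$, then $\sd_M\geq e^{-CN}$, and $\sd_1\leq1$ gives $-\Lambda\lesssim1$ in the same way. Using \eqref{junction} again, we obtain $\sd_1,\sd_M\geq e^{-CN}$.

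{\it Step 3: the long towers have small measure.} Let $v_i=\log(|D_i|w(W))$, so that $\sd_i\asymp e^{v_i}$. The increment $s_i=v_{i+1}-v_i$ is the logarithm of the mean of $Df_n^L$ on $D_i$. By \eqref{chain} and the lower bound on $\nu$,
\begin{equation}\label{feedback}
s_i-s_j\geq c\sum_{i<l<j}\sd_l\qquad(i<j).
\end{equation}
So $(v_i)$ is concave, and Step 2 gives $-CN\leq v_i\leq C$ for $1\leq i\leq M$.

Start at the maximum of $v$ and move $l$ places towards the farther end. By concavity, $v$ drops by at most $CNl/M$. Hence $\gtrsim M/N$ of the $\sd_i$ are comparable to the largest one, and
\begin{equation}\label{max}
\max_i\sd_i\lesssim N/M=N^{-2}.
\end{equation}
Let $Q=\lceil\sqrt M\rceil$. Concavity gives $s_Q\leq CN/Q$ and $s_{M-Q}\geq-CN/Q$. Use \eqref{feedback} for $Q<l<M-Q$, and \eqref{max} for the other indices. We obtain
$$
\sum_i\sd_i\lesssim \frac{N}{cQ}+\frac{Q}{N^2}\lesssim(1+c^{-1})N^{-1/2}.
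$$
By \eqref{total}, $\mu(\mathrm{long})\leq1/4$ when $N$ is large.

{\it Step 4.} By \eqref{junction} and \eqref{max}, $\sa_1+\sa_N\lesssim N^{-2}$. Suppose that $\log Df_n^2$ does not take both signs on $I^n_a$. Then $|A_i|$ is monotone in $i$, so $\mu(\mathrm{short})\lesssim N(\sa_1+\sa_N)\lesssim N^{-1}$. This is false for large $N$. Finally, by \eqref{chain}, $\log Df_n^2$ differs from $\om(ab)$ by at most $\nu(I)\leq1$ on $I^n_a$. So $|\om(ab)|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take any cyclic $\ell$, any $N\geq N_0(\kappa/2,d,L)$, and $V=V(\ell,N)$. The functions $\mu(\mathrm{short})$ and $\om(ab)$ are continuous on $\W(T)\cap\U_\kappa$. So the trapped set is open. Proposition \ref{barrier} applies to every map in its closure in $\W(T)\cap\U_\kappa$, and shows that this map is trapped.
\end{proof}

\section{Construction of trapped maps}\label{exist}

\subsection{Controlling the slopes}

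We use the following facts \cite{veech,zorich,yoc}. Zorich's map has an invertible extension, acting on normalized triples $(\pi,\la,\tau)$. It is ergodic for an invariant probability equivalent to Lebesgue measure, and the matrices $\Theta_m=\Theta(m,m+1)$ and their inverses are log-integrable. The {\it past}, that is, the path for $m<0$, is determined by $(\pi,\tau)$. For a given datum and a given next winner, the phase space is the product of the corresponding set of $\la$ with an open set of $\tau$.

On $H$ the cocycle preserves the symplectic form $(\Omega x,y)\mapsto x\cdot y$. By Forni \cite{forni}, it has $g$ positive and $g$ negative Lyapunov exponents there. Write $H=E^s\oplus E^u$ for the Oseledets splitting. The space $E^u$ consists of the vectors contracted in the past. It depends only on the past, it is isotropic, and it contains the positive vector of heights of the suspension.

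Correcting a function by an unstable vector, as in (ii) below, is the method of \cite{mmy1}; see also \cite{gu}. We need the constant $K$ to be independent of $V$, and for this reason it is defined from the past alone. For $p\in\mathbb R^\A$ and a word $U$, let $p(U)$ be the sum of the coordinates of $p$ along $U$.

\begin{lemma}\label{good}
There are a cyclic vector $\ell$ and $K\geq1$ such that, for almost every $T$, there is $C_T$ with the following property. For every $N$ there are infinitely many $n$ such that $R^n(T)\in V(\ell,N)$ and:
\begin{itemize}
\item[(i)] For some $m<n$, the matrix $\Theta(m,n)$ is positive and has norm at most $K$.
\item[(ii)] Let $T'$ be a standard i.e.m. with the same path as $T$ up to level $n$. There is a bounded linear map $F\mapsto\chi(F)\in H$, defined on the functions that are continuous on the closure of each interval of $T'$, with the following property. If $|F|\leq1$ and the variations of $F$ on these intervals have sum at most $1$, then $\|\chi(F)\|\leq C_T$ and $|S_n(F+\chi(F))|\leq K$.
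\item[(iii)] There are $\chi_1,\chi_2\in\mathbb R^\A$ of norm at most $C_T$ such that $p_i=\Theta(0,n)\chi_i$ have norm at most $K$, and
$$p_1(ab)=p_2(W)=1,\qquad p_1(W)=p_2(ab)=0.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{\mathrm q}$ be the operator norm on the quotients $H/E^u$. By Oseledets' theorem,
$$
K_n=\sum_{m<n}\|\Theta(m+1,n)\|_{\mathrm q}\,\|\Theta_m\|
$$
is finite almost everywhere. It depends only on the past of level $n$.

Suppose that $X$ has at least two letters, so that $g\geq2$. For almost every past over $\pi^*$ there is a non-zero $p\in E^u$ with $p(ab)=0$. By \eqref{bdry}, its coordinates on $Z$ vanish. If its long coordinates vanished too, $p$ would be a multiple of $e_a-e_b=\pm\Omega(e_a+e_b)$. Isotropy would then give $p'(ab)=0$ for all $p'\in E^u$, which is false for the positive vector. So, by Lemma \ref{cyclic}, there is a cyclic $\ell$ with $p(W)\neq0$. The functionals $p'\mapsto p'(ab)$ and $p'\mapsto p'(W)$ are then independent on $E^u$. If $X$ has one letter, we take $\ell=1$.

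There are countably many $\ell$. So we can fix $\ell$, $K$ and a set of pasts of positive measure on which (i) holds, $K_n\leq K$, and, if $X$ has at least two letters, $E^u$ contains vectors $p_1,p_2$ as in (iii). The product of this set with $V(\ell,N)$ has positive measure. By ergodicity and Fubini's theorem, almost every $T$ has a lift to the extension that visits this product infinitely often, for each $N$. Let $n$ be such a visit.

To prove (ii), take the values of $S_mF$ at the left endpoints of the intervals of level $m$, and project this vector orthogonally to $H$. Call the result $v_m$. The oscillation of $S_mF$ on each interval is at most $1$, and $\partial S_mF=\partial F$ is bounded. So $|S_mF-v_m|\leq C$. Put $e_{-1}=v_0$ and $e_m=v_{m+1}-\Theta_mv_m$. Then
$$
e_m\in H,\qquad \|e_m\|\leq C\|\Theta_m\|,\qquad v_n=\sum_{m=-1}^{n-1}\Theta(m+1,n)e_m.
$$
Let $v_n'$ be the orthogonal projection of $v_n$ to $E^u_n$. We get $\|v_n-v_n'\|\leq CK$. Define $\chi(F)=-\Theta(0,n)^{-1}v_n'$. Then $|S_n(F+\chi(F))|\leq CK$.

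Let $P^u_m$ be the Oseledets projection onto $E^u_m$. Then
$$
\chi(F)=\Theta(0,n)^{-1}P^u_n(v_n-v_n')-\sum_{m=-1}^{n-1}\Theta(0,m+1)^{-1}P^u_{m+1}e_m.
$$
The norms of $\Theta(0,m)^{-1}P^u_m$ decay exponentially, while $\|\Theta_m\|$ grows subexponentially. So $\chi(F)$ is bounded in terms of $T$ alone.

The same decay gives (iii) when $X$ has at least two letters. When $X$ has one letter, that letter behaves like a letter of $Z$ in \eqref{bdry}. So $p\mapsto p(ab)-p(W)$ is a non-zero combination of components of $\partial p$. Applying (ii) to a suitable piecewise constant $F$, we get a vector $p=\Theta(0,n)(F+\chi(F))$ of norm at most $CK$ with $p(ab)-p(W)=1$. The positive vector $p'\in E^u_n$ can be normalized by $p'(ab)=p'(W)=1$. Combinations of $p$ and $p'$ give (iii). Finally we enlarge $K$.
\end{proof}

\begin{lemma}\label{compact}
Let $T$ have no connection. Suppose that $f_j$ is $t_j$-equivalent to $T$, where $t_j\to\infty$, and that $f_j\in\F_{\kappa_j}$ with $\kappa_j\to\kappa\geq0$ and $|\log Df_j|\leq1$. Then a subsequence converges in $\G^\infty$ to a map in $\W(T)\cap\F_\kappa$.
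\end{lemma}

\begin{proof}
Fix $t$, and consider the partition determined by the singular orbits up to time $t$. Since $T$ is minimal, there is a level at which every tower has a floor inside every atom of this partition. The same holds for $f_j$ when $j$ is large. Some floor of $f_j$ has length at least $1/\sum q_\al$. So every floor of its tower has length at least $e^{-\max q_\al}/\sum q_\al$, and the lengths of the atoms are bounded below.

On the interval of the letter $\al$ we have $\log Df_j(x)=\chi_{j,\al}-\kappa_jx$, with bounded constants $\chi_{j,\al}$. So a subsequence converges to a g.i.e.m. By the lower bounds, the limit is $t$-equivalent to $T$ for all $t$.
\end{proof}

\subsection{A fixed point argument}

Fix $T,\ell,K,C_T$ as in Lemma \ref{good}. From now on the implicit constants depend only on $d$, $L$ and $K$. We take $\kappa$ small in terms of these and of $C_T$. We then take $N\geq N_0(\kappa/2,d,L)$ large in terms of $\kappa,d,L,K$, and put $V=V(\ell,N)$.

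Let $Q=\lfloor N^{1/3}\rfloor$. At a level $n$ given by Lemma \ref{good}, the {\it core} is the part of the towers above the $\hat A_i$ with $Q<i\leq N-Q$. Since $T$ is minimal, we can choose an infinite set $\mathcal N$ of such levels so that, for $n<n'$ in $\mathcal N$, every tower of level $n'$ has a floor in the core of level $n$.

We first realize periodic combinatorics by a fixed point and then pass to the limit, a scheme also used in \cite{mp}.

\begin{pro}\label{fixed}
Let $n<n'$ belong to $\mathcal N$. Let $T'$ be an i.e.m. with datum $\pi$ and cyclic lengths, sufficiently close to $T$ after rescaling. Then there is $f\in\F_\kappa$, $t$-equivalent to $T'$ for all $t$, such that:
\begin{itemize}
\item $|\log Df|\lesssim(1+C_T)\kappa$;
\item at level $n$ we have $\mu(\mathrm{long})\leq1/M$ and $|\om(ab)|\leq1$;
\item $f$ is not trapped at level $n'$.
\end{itemize}
\end{pro}

\begin{proof}
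We take $T'$ so close to $T$ that it has the same path up to level $n'$, that $R^n(T')$ and $R^{n'}(T')$ lie in $V$, and that $T'$ has no connection of length at most $2\max_\al q^{n'}_\al$. The singular orbits of $T'$ consist of endpoints of cells. So all the sets considered at levels $n$ and $n'$ are unions of cells. We regard a probability vector on the cells as a measure that is uniform on each cell.

Let $\mathcal C$ be the compact convex set of probability vectors $m$ such that, at level $n$,
$$
m(\text{long towers})\leq1/M,\qquad m(\text{short towers}\setminus\text{core})\leq1/4.
$$
Let $G$ be the union of the short towers of level $n'$. By the choice of $\mathcal N$, there is a cell $c_*\not\subset G$ in the core of level $n$.

{\it Step 1: a map associated with $(m,\theta)\in\mathcal C\times[0,1]$.} Put
$$
\tilde m=m-\theta\,m|_G+\theta\,m(G)\,\delta_{c_*}.
$$
Then $\tilde m\in\mathcal C$, and $\tilde m\geq m$ outside $G$. On the interval of $T'$ define
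$$
F^0(x)=-\kappa\,\tilde m([0,x]),\qquad F=F^0+\chi(F^0)+t_1\chi_1+t_2\chi_2,
$$
and let $\bar F(c)=\log\int_ce^F$ for each cell $c$. The function $\bar F$ is non-increasing on each interval of $T'$ and is affine in $(t_1,t_2)$. On a cell $c$ it differs from $F$ by at most $\kappa\tilde m(c)$. We determine $t_1,t_2$ by two conditions:
\begin{itemize}
\item[(a)] the sum of $S_n\bar F$ along the $A$-passage that starts at the first cell of $A_1$ is zero;
\item[(b)] the sum of $\bar F$ over all cells is zero.
\end{itemize}
Divide (a) by $N$. Condition (b) is a sum of $S_n\bar F$ over the cells of $I^n$. Divide it by the scale factor that brings the lengths of level $n$ to within $N^{-2}$ of those of $T_*$; the short lengths of $T_*$ are $O(N^{-2})$. By Lemma \ref{good}(ii) and (iii), we obtain a linear system with matrix $\mathrm{Id}+O(N^{-2})$ and right-hand side $O(\kappa)$. Its solution is $O(\kappa)$ and depends continuously on $(m,\theta)$. Hence
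\begin{equation}\label{small}
|F|\lesssim(1+C_T)\kappa,\qquad|S_n\bar F|\lesssim\kappa.
\end{equation}

The cells form one cycle. So, by (b), there is a unique positive probability vector $m'$ with
$$m'(T'c)=e^{\bar F(c)}m'(c).$$
Divide $I$ into intervals of lengths $m'(c)$, in the order of the cells. Let $f$ map the interval of $c$ onto that of $T'c$, with $\log Df=F$ in the affine coordinate of $c$. This is a g.i.e.m. that is $t$-equivalent to $T'$ for all $t$. It satisfies \eqref{norm} when $\kappa$ is small. Its measure $\nu$ is uniform on the interval of $c$, with mass $\kappa\tilde m(c)$.

{\it Step 2: $m'\in\mathcal C$.} We first compare the towers of level $n$. Let $n_0<n$ be a level as in Lemma \ref{good}(i). The matrix $\Theta(n_0,n)$ and its inverse are bounded, so \eqref{small} gives $|S_{n_0}\bar F|\lesssim1$. For a cell $c\subset I^{n_0}$, the ratio of the $m'$-mass of the column above $c$ to $m'(c)$ depends only on the letter of $c$, up to a factor $e$. Each column of level $n$ contains at least one, and $O(1)$, columns of each letter of level $n_0$. So the column above any cell $c\subset I^n$ has mass $\asymp\bar w\,m'(c)$, where $\bar w$ does not depend on $c$. It therefore suffices to compare the numbers $m'(c)$ along the orbit of $T'_n$.

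Consider an $A$-passage through cells $c_i\subset A_i$, $1\leq i\leq N+1$. Put
$$h_i=\log\frac{m'(c_i)}{m'(c_1)},\qquad s_i=h_{i+1}-h_i=O(\kappa).$$
The sequence $s_i$ is non-increasing, because $\bar F$ is. For two different passages, the values of $s_i$ differ by at most $\kappa$ times the $\tilde m$-mass above $\hat A_i$. So (a) gives $|h_{N+1}|\leq\kappa$ for every $A$-passage. Moreover
$$
s_Q-s_{N-Q+1}\geq\kappa\,\tilde m(\text{core})\geq\kappa/2.
$$
Thus $s_Q\geq\kappa/4$ or $s_{N-Q+1}\leq-\kappa/4$. In either case
\begin{equation}\label{gain}
\max_ih_i\geq\kappa Q/4-\kappa.
\end{equation}
For $i\leq Q$ we have $h_i\lesssim Q$. Concavity then gives $h_{i+l}\geq h_i-C$ for $0\leq l\leq N/Q$. So $e^{h_i}\lesssim(Q/N)\sum_{j\leq N}e^{h_j}$. The same bound holds for $i>N-Q$. The part of the passage outside the core therefore carries a fraction $O(Q^2/N)=O(N^{-1/3})$ of its mass.

Now consider the $D$-passages. The long towers have $\tilde m$-mass at most $1/M$. So there is a number $\sigma$ such that the sum of $S_n\bar F$ over each loop $W$ of each $D$-passage is $\sigma+O(1/M)$. A whole $D$-passage contributes $M\sigma+O(1)$ to the sum in (b). Each $A$-passage, and each gap between passages, contributes $O(1)$. By (P2), at least half of the passages are $D$-passages. So (b) implies $M\sigma=O(1)$, and $\log m'$ varies by $O(1)$ along each $D$-passage.

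By (P2) again, there are $O(M)$ steps between an $A$-passage and the next one, and each of them has $m'(c)\lesssim m'(c_1)$. By \eqref{gain}, all steps outside the $A$-passages have total mass
$$
\lesssim Me^{-\kappa Q/4}.
$$
For large $N$ this bound is smaller than $1/M$. Together with the estimate $O(N^{-1/3})$ above, this proves that $m'\in\mathcal C$.

{\it Step 3: the fixed point.} Choose a continuous function $\phi:\mathbb R^2\to[0,1]$ that equals $1$ on $\{x\geq3/4,\ |y|\leq1\}$ and vanishes outside $\{x>1/2,\ |y|<2\}$. Let $\theta'$ be the value of $\phi$ at the pair $(\mu(\mathrm{short}),\om(ab))$ computed for $f$ at level $n'$. The map $(m,\theta)\mapsto(m',\theta')$ is continuous and sends $\mathcal C\times[0,1]$ into itself. By Brouwer's theorem it has a fixed point. Let $f$ be the associated map.

Since $\tilde m\geq m=m'$ outside $G$, we have $\nu\geq\kappa\,dx$ on the long towers of level $n'$. Suppose that $f$ is trapped at level $n'$. Proposition \ref{barrier} then gives $\theta=\theta'=1$, and shows that $\log Df_{n'}^2$ takes both signs on $I^{n'}_a$. But $\theta=1$ means that $\nu$ vanishes on the short towers of level $n'$. By \eqref{chain}, $\log Df_{n'}^2$ is then constant on $I^{n'}_a$, a contradiction.

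So $f$ is not trapped at level $n'$, and $\theta=0$. Then $\tilde m=m=m'$, which says that $n_f\equiv-\kappa$. The assertions at level $n$ follow from $m'\in\mathcal C$ and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{cyclic}, there are maps $T'$ with cyclic lengths converging to $T$ after rescaling. For each $t$ they are eventually $t$-equivalent to $T$. Apply Proposition \ref{fixed} to them, and use Lemma \ref{compact} to pass to a limit $f\in\W(T)\cap\F_\kappa$. The three conclusions of the proposition are closed conditions, so they hold for $f$. The second one implies that $f$ is trapped at level $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $T$ be uniquely ergodic and satisfy Theorem \ref{t2}. For small $\kappa$ put
$$
\mathcal K_\kappa=\{f\in\W(T)\cap\F_\kappa:\ |\log Df|\leq C(T)\kappa\}.
$$
This set lies in $\U_\kappa$, and it is compact in $\G^\infty$ by Lemma \ref{compact}.

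By Theorem \ref{t1}, for each $n\in\mathcal N$ the maps trapped at level $n$ form a union of connected components of $\W(T)\cap\U_\kappa$. By Theorem \ref{t2}, these unions have pairwise different intersections with $\mathcal K_\kappa$. Hence $\mathcal K_\kappa$ meets infinitely many components.

Choose a sequence in $\mathcal K_\kappa$ whose terms lie in distinct components, and which converges in $\G^\infty$ to a map $f_\kappa\in\mathcal K_\kappa$. Any neighbourhood of $f_\kappa$ in $\W(T)\cap\G^r$ contains all but finitely many terms. If it is contained in $\U_\kappa$, it is not connected. So $\W(T)\cap\G^r$ is not locally connected at $f_\kappa$.

Finally, by Lemma \ref{compact}, every sequence of maps $f_\kappa$ with $\kappa\to0$ has a subsequence converging in $\G^\infty$ to a standard i.e.m. in $\W(T)$. By unique ergodicity this limit is $T$. Thus $f_\kappa\to T$.
\end{proof}

\end{document}
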